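\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\GQIOP}{\mathsf{GQIOP}}
\newcommand{\SQIOP}{\mathsf{SQIOP}}
\newcommand{\Com}{\texttt{Com}}
\newcommand{\Prove}{\texttt{Prove}}
\newcommand{\Ver}{\texttt{Check}}
\newcommand{\CZ}{\mathrm{CZ}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Short Construction of Quantum Interactive Oracle Proofs for QMA}
\author{Claude}
\date{Autonomous unpublished manuscript}

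\begin{document}
\maketitle

\begin{abstract}
Sun and Vidick proved that QMA has two kinds of constant-query quantum
interactive oracle proofs (qIOPs): a general one with polynomial communication,
and a strong one, in which every message is handed back to the prover, with
exponential communication. Their strong qIOP rests on a many-qubits
anti-commutation test and on the Gowers--Hatami stability theorem.

We give short proofs of both theorems. Our strong qIOP has three messages,
completeness exponentially close to $1$, and soundness $4/5$. The verifier
measures or phase-flips \emph{one} qubit of the first message, and reads a
constant number of bits of the last. There is no linearity test, no
self-correction, no anti-commutation test and no group stability. The witness is
extracted from the verifier's own coins, and the quantum part of the soundness
analysis is one application of the Cauchy--Schwarz inequality.
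\end{abstract}

\section{Introduction}

By the PCP theorem, proofs for NP can be checked by reading a constant number of
bits. The quantum PCP conjecture~\cite{aav13} asks for the same for QMA. Sun and
Vidick~\cite{sv26a} relaxed the conjecture by allowing interaction, in analogy
with classical interactive oracle proofs~\cite{bcs16,rrr16}, and proved two
unconditional forms of the relaxed statement. This paper gives a simpler proof of
their results. Most of the gain is in the second and harder one.

\subsection{The formulation}

In a \emph{general quantum IOP}, a polynomial-time quantum verifier exchanges
quantum messages with a prover, but may act on only a constant number of the
qubits that it receives. In a \emph{strong quantum IOP}, the verifier must also
return each message in full before the next one arrives, and anything else it
sends must be classical. Section~\ref{sec:model} has the definitions.

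\subsection{Main results}

We reprove Theorems~1.5 and~1.6 of~\cite{sv26a} in the following form.

\begin{theorem}[Informal version of Theorem~\ref{thm:general}]
$\QMA$ has a constant-query quantum IOP with polynomial communication and a
constant completeness-soundness gap. It consists of the distribution of EPR pairs
followed by three classical messages. The honest prover is efficient given copies
of a witness.
\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:strong}]
$\QMA$ has a three-message constant-query strong quantum IOP with exponential
communication, completeness exponentially close to $1$, and soundness $4/5$. The
verifier has no private qubits.
\end{theorem}

As a bare inclusion of classes, the second theorem also follows from the
exponentially long classical PCPs for PSPACE~\cite{aav13}. Sun and Vidick stress
that their honest prover does something more useful: it works directly from the
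quantum witness. So does ours. It applies a fixed CNOT circuit, undoes it, and
measures each qubit once. Each bit that it sends afterwards is computable in
classical polynomial time from the outcome. If classical messages may stay with
the verifier, as they do in the strong protocol of~\cite{sv26a}, then the CNOT
circuit is the only part of the prover that is not polynomial time.

We take as given the standard circuit form of a QMA verifier, good classical
codes, and PCPs of proximity. Everything else is proved here. The many-qubits
test of~\cite{sv26a}, which has an interest of its own, is neither used nor
reproved.

\subsection{Open questions}

Our first message is long because the address of a single query has to carry $n$
secret random bits, where $n$ is the number of qubits being verified. We
therefore make no progress on the following question from~\cite{sv26a}.

\begin{question}
Can the communication of a strong quantum IOP for $\QMA$ be made polynomial?
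\end{question}

\subsection{Related works}

\paragraph{Quantum IOPs.}
The closest work is~\cite{sv26a}. From it we take the coherent Hadamard encoding
of the witness, the verifier's two actions (measuring and phase-flipping a qubit
of the encoding), and the commitment built from a code and a PCP of proximity.
Section~\ref{sec:general} is their teleportation protocol, which is related
to~\cite{gri19}, run on a more convenient complete problem. Our contribution is
the test of Section~\ref{sec:test} and its analysis. It replaces their
many-qubits test, energy test and energy consistency test.

A later paper of Sun and Vidick~\cite{sv26b} avoids many-qubits tests in a
different way, through quantum locally testable codes. It achieves polynomial
communication with polylogarithmically many queries and rounds, and notes that
good codes (see~\cite{gj26}) would make both constant. Its verifier holds the
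prover's quantum message over several rounds, so it is not a strong qIOP. Chiesa
and Hu~\cite{ch26} compile that protocol into a succinct argument.

\paragraph{Verifying QMA in two bases.}
Lemma~\ref{lem:twobasis} is known in substance. Two-basis Hamiltonians go back
to~\cite{bl08}. Ma and Natarajan~\cite{mn25} gave a frustration-free version by
interleaving a standard-basis clock with a Hadamard-basis clock, and an amplified
form of it is the starting point of~\cite{sv26b}. The formulation with two sets
is called spectral Forrelation in~\cite{bhnz25}. We include a short proof, which
uses the interleaving idea of~\cite{mn25} with a different clock encoding and a
direct norm estimate. The gadget for Hadamard gates appears in~\cite{aa15}.

\paragraph{Extracting a witness.}
Replacing a party's coins by a quantum register for the sake of analysis is a
standard method in key distribution and delegation~\cite{sp00,bro18}. Here it
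turns the protocol into one-bit teleportation~\cite{zlc00}. The operator Fourier
coefficients that appear are familiar from linearity testing against entangled
provers~\cite{iv12}. The overall shape, a standard-basis commitment whose
Hadamard-basis opening is decoded with a secret, recalls Mahadev's
computationally sound measurement protocol~\cite{mah18}.

\section{Technical Overview}

\subsection{The two-basis problem}

A QMA instance can be turned into two efficiently decidable sets
$S,T\subseteq\F_2^n$. On a YES instance, some state almost always gives an outcome
in $S$ when measured in the standard basis, and an outcome in $T$ when measured
in the Hadamard basis. On a NO instance, the two probabilities add up to barely
more than $1$ for every state.

\subsection{General quantum IOPs}

A PCP of proximity lets the verifier test any efficient predicate of a committed
string with constantly many queries. So the prover teleports the state and
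commits to the Pauli corrections. The verifier measures in one of the two bases
and tests that the corrected outcome lies in $S$ or $T$.

\subsection{Strong quantum IOPs}

\paragraph{The construction.}
The prover holds $\sum_z\alpha_z\ket z$ and sends one qubit for each
$a\in\F_2^n$, containing the parity $a\cdot z$. The verifier picks a secret $a$
and does one of two things before returning the message. It may measure qubit
$a$, and then ask for a standard-basis outcome $y\in S$ that agrees with the
measured parity. Or it may flip the phase of qubit $a$, which shifts the prover's
Hadamard-basis outcome by $a$, and then ask for an outcome $y$ with $y+a\in T$.

\paragraph{Why it is sound.}
Imagine that the coins $a$ are stored coherently, in the Hadamard basis of an
$n$-qubit register $\mathsf V$. With an honest prover, the phase flip copies $z$
into the standard basis of $\mathsf V$. The prover's Hadamard measurement then
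teleports the witness into $\mathsf V$, with correction $Z(y)$.

With an arbitrary prover, we \emph{define} the witness to be the corrected state
of $\mathsf V$. The phase-flip branch is then exactly a Hadamard-basis
measurement of this state. The measurement branch gives a lower bound on its
standard-basis weight on $S$. Since $\mathsf V$ consists of genuine qubits, no
Pauli relations have to be certified.

\section{Organization}

Section~\ref{sec:prelim} proves the two-basis form of QMA and states the
classical tools. Section~\ref{sec:model} defines the model.
Section~\ref{sec:general} constructs the commitment and the general quantum IOP.
Section~\ref{sec:test} analyzes the measure-or-flip test, and
Section~\ref{sec:strong} turns it into a strong quantum IOP.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Registers are written in sans serif. The $Z$ basis is the standard basis. The $X$
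basis consists of the vectors $\ket{\widehat w}=H^{\otimes n}\ket w$. For
$y\in\F_2^n$ let $Z(y)=\bigotimes_jZ^{y_j}$ and $X(y)=\bigotimes_jX^{y_j}$, so
that $Z(y)\ket{\widehat w}=\ket{\widehat{w+y}}$. A subscript, as in $Z_a$ or
$X_t$, denotes a Pauli operator on the single qubit with that index. Given
$S,T\subseteq\F_2^n$ and an $n$-qubit state $\sigma$, we write
\[
p_Z(\sigma)=\sum_{z\in S}\bra z\sigma\ket z\;,\qquad
p_X(\sigma)=\sum_{w\in T}\bra{\widehat w}\sigma\ket{\widehat w}\;.
\]
For an instance $x$ we set $\lambda=|x|+7$ and $\delta=2^{-\lambda}$.

\subsection{A two-basis form for QMA}

We start from error reduction for QMA~\cite{ksv02} and the universality of
Hadamard and Toffoli gates~\cite{shi03,aha03}.

\begin{theorem}[\cite{ksv02,shi03,aha03}]\label{thm:qma}
For every problem in $\QMA$, one can compute from $(x,1^r)$ in polynomial time a
circuit of Hadamard, Toffoli and NOT gates, acting on an input register and on
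ancillas in state $\ket0$, with the following property. If $x$ is a YES instance,
then for some input state, called a \emph{witness}, the output qubit is measured
to be $1$ with probability at least $1-2^{-r}$. If $x$ is a NO instance, this
probability is at most $2^{-r}$ for every input state.
\end{theorem}

\begin{lemma}[Two-basis form]\label{lem:twobasis}
For every problem in $\QMA$, one can compute from $x$ in polynomial time an
integer $n\le\poly(|x|)$ and Boolean circuits deciding sets
$S,T\subseteq\F_2^n$ such that:
\begin{enumerate}
\item If $x$ is a YES instance, some pure state $\varphi$ has
$p_Z(\varphi),p_X(\varphi)\ge1-\delta$. It can be prepared in polynomial time
from copies of a witness.
\item If $x$ is a NO instance, every state $\sigma$ has
$p_Z(\sigma)+p_X(\sigma)\le1+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The circuit:}
Say that a gate has \emph{type $Z$} (or \emph{type $X$}) if it is diagonal with
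entries $\pm1$ in that basis. Take the circuit of Theorem~\ref{thm:qma}. A NOT
gate has type $X$, and a Toffoli gate is a gate of type $Z$ between two
Hadamards. Writing SWAP as three CNOTs gives
\[
\CZ\cdot\big(H^{\otimes2}\,\CZ\,H^{\otimes2}\big)\cdot\CZ
=\mathrm{SWAP}\cdot H^{\otimes2}\;.
\]
So each Hadamard gate can be replaced by three gates of types $Z,X,Z$. The second
$H$ falls on an otherwise unused ancilla, and the SWAP is absorbed by renaming
wires. After inserting identities, the circuit is $U=G_{L-1}\cdots G_1$, where
$L\ge4$ is a power of two and $G_t$ has type $Z$ for even $t$ and type $X$ for
odd $t$. Let $G_0$ be the projection onto all ancillas being $0$, and $G_L$ the
projection onto the output being $1$.

Put $N=32L^2\lambda$. Since $L\le\poly(|x|,r)$, taking $r$ to be a large enough
constant multiple of $\lambda$ ensures that $N2^{-r}\le\delta$.

\medskip\noindent\textbf{The clock:}
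Add clock qubits $0,\dots,L$. Let $\Pi_t$ project onto the clock strings in which
bit $t$ is the only $1$ among the positions of the same parity as $t$. Define
\[
R_t=\begin{cases}
\Pi_tX_{t-1}X_{t+1}\otimes G_t& 0<t<L,\\
\Pi_t\otimes G_t& t\in\{0,L\},
\end{cases}
\qquad A=\sum_{t\text{ even}}R_t\;,\qquad B=\sum_{t\text{ odd}}R_t\;.
\]
The operator $A$ is diagonal in the product basis that is $X$ on the odd clock
qubits and $Z$ on all other qubits. The operator $B$ is diagonal in the basis
with $X$ and $Z$ exchanged on every qubit. The $\Pi_t$ of a given parity are
mutually orthogonal, so the diagonal entries lie in $\{0,\pm1\}$. They are
computable in polynomial time.

Let $P$ and $Q$ project onto the $+1$ eigenspaces of $A$ and $B$. After
conjugation by $H$ on all odd clock qubits, $P^{\otimes N}$ and $Q^{\otimes N}$
take the forms $\sum_{z\in S}\ket z\bra z$ and
$\sum_{w\in T}\ket{\widehat w}\bra{\widehat w}$. This defines $n$, $S$ and $T$.
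It suffices to prove both claims for the expectations of $P^{\otimes N}$ and
$Q^{\otimes N}$.

For $0\le t<L$ let $\tau_t$ be the clock string with ones exactly at $t$ and
$t+1$, and call these strings \emph{legal}. For $0<t<L$, the term $R_t$ exchanges
$\tau_{t-1}$ and $\tau_t$ while applying $G_t$. The terms $R_0$ and $R_L$ keep
$\tau_0$ and $\tau_{L-1}$ in place while applying $G_0$ and $G_L$, respectively.
Each term annihilates all other legal strings.

\medskip\noindent\textbf{Completeness:}
Let $v_0$ be a witness together with zero ancillas, let $v_t=G_tv_{t-1}$ for
$0<t<L$, and let $h=L^{-1/2}\sum_{t<L}\ket{\tau_t}\otimes v_t$. This history
state can be prepared efficiently from $v_0$. As $G_t^2=I$ for $0<t<L$, we have
$Bh=h$, and $A$ fixes the vector $h'$ obtained from $h$ by replacing $v_{L-1}$
with $G_Lv_{L-1}$. Hence $Qh=h$ and $\|(I-P)h\|^2\le\|h-h'\|^2\le2^{-r}$. On
$h^{\otimes N}$, both expectations are at least $1-N2^{-r}\ge1-\delta$.

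\medskip\noindent\textbf{Soundness:}
Now $\|G_LUG_0\|\le2^{-r/2}\le\frac12$. We claim that
\begin{equation}\label{eq:walk}
\|(BA)^L\|\le\tfrac12\;.
\end{equation}
The Hermitian operators $A$ and $B$ preserve the subspace with legal clock, and
hence also its orthogonal complement. We treat the two separately.

Start from an illegal string. If $A$ does not annihilate it, the result is an
illegal string with a single even $1$, say at $e$. If $B$ does not annihilate
that string, it also has a single odd $1$, say at $t$, and $e\ne t\pm1$ because
it is illegal. So $B$ produces a string with three even ones, which $A$
annihilates. Thus $ABA$, and with it $(BA)^L$, vanishes on the complement.

Start instead from $\tau_s$. Under $A,B,A,B,\dots$ the clock sweeps back and
forth, and returns to $\tau_s$ after $2L$ steps. The indices of the operators
$G_t$ applied on the way are $2L$ consecutive terms of the periodic sequence
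\[
\dots,0,1,\dots,L-1,L,L-1,\dots,1,0,1,\dots\;.
\]
Any $2L$ consecutive terms contain a full run from $0$ to $L$ or from $L$ to $0$.
So on the legal subspace $(BA)^L$ is block diagonal, and each block is a product
of contractions, one of which is $G_LUG_0$ or its adjoint. This
proves~\eqref{eq:walk}.

Let $v$ be a unit vector in the range of $P$, so that $Av=v$.
By~\eqref{eq:walk}, telescoping, and $I-B=(I-B)(I-Q)$,
\[
\tfrac12\le\|v-(BA)^Lv\|\le L\|v-BAv\|=L\|(I-B)v\|\le2L\|(I-Q)v\|\;.
\]
Therefore $\|QP\|^2\le1-1/(16L^2)$. With $P'=P^{\otimes N}$ and
$Q'=Q^{\otimes N}$ we get $\|Q'P'\|=\|QP\|^N\le e^{-\lambda}\le\delta$. Finally,
applying $\|KK^\dagger\|=\|K^\dagger K\|$ to the block row $K=(P'\ \ Q')$,
\[
\|P'+Q'\|=\left\|\begin{pmatrix}P'&P'Q'\\Q'P'&Q'\end{pmatrix}\right\|
\le1+\|Q'P'\|\le1+\delta\;.\qedhere
\]
\end{proof}

\subsection{Codes and PCPs of proximity}

All distances are relative Hamming distances.

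\begin{theorem}[\cite{jus72}]\label{thm:code}
There are a constant $\gamma>0$ and polynomial-time computable linear maps
$\Com:\F_2^k\to\F_2^{\poly(k)}$, one for each $k$, under which distinct messages
have images at distance at least $\gamma$.
\end{theorem}

\begin{theorem}[PCPs of proximity, \cite{bgh06,dr06,din07}]\label{thm:pcpp}
For all constants $\beta,\eps>0$ there is a randomized polynomial-time verifier
that, given a Boolean circuit $C'$, makes $O(1)$ non-adaptive queries to an input
$m$ of $C'$ and a proof $\pi$ of length $\poly(|C'|)$, and behaves as follows. If
$C'(m)=1$, a proof computable in polynomial time from $(C',m)$ is accepted with
probability $1$. If no satisfying input of $C'$ is within distance $\beta$ of
$m$, every proof is accepted with probability at most $\eps$.
\end{theorem}

\section{Formulation of Quantum Interactive Oracle Proofs}\label{sec:model}

We restate the model of~\cite[Section~5]{sv26a}.

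\begin{definition}[General and strong quantum IOPs]
A \emph{general quantum IOP} is a quantum interactive proof whose verifier works
as follows in each of its turns. It computes a classical list of addresses,
written in binary, of qubits that it holds from the prover's messages. It applies
a channel to these qubits and its private register. It may then send the prover
private qubits, a classical string, and message registers that it holds. Its
computations take polynomial time, and returning a register is free. Its last
turn ends with a decision bit.

The \emph{query complexity} is the total number of addresses listed, and the
\emph{proof length} is the total number of qubits sent by the prover. The system
is \emph{strong} if every message of the verifier consists of the whole of the
prover's latest message and a classical string.
\end{definition}

\begin{definition}[Complexity classes]
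A promise problem is in $\GQIOP(k,l,q)$, respectively $\SQIOP(k,l,q)$, if it has
a general, respectively strong, quantum IOP with $k$ messages, proof length $l$
and query complexity $q$ such that, for some constants $c>s$:
\begin{itemize}
\item \textnormal{Completeness:} on every YES instance, some prover is accepted
with probability at least $c$.
\item \textnormal{Soundness:} on every NO instance, every prover, however
powerful, is accepted with probability at most $s$.
\end{itemize}
\end{definition}

Our verifiers \emph{read} a bit by measuring a qubit in the $Z$ basis. Suppose
that a register is only read, and that the prover never acts on it again before
the decision. Then measuring all of it in the $Z$ basis on arrival does not change
the acceptance probability, so we may treat it as a classical string even when
the prover cheats.

\section{Quantum IOPs from Shared EPR Pairs}\label{sec:general}

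\begin{theorem}\label{thm:general}
$\QMA\subseteq\GQIOP(O(1),\poly,O(1))$. More precisely, for every constant
$\eps>0$ there is such a protocol with completeness $1-\delta$ and soundness
$\frac12+\frac\delta2+\eps$, in which the verifier sends halves of EPR pairs and
three classical messages follow. The honest prover runs in polynomial time given
copies of a witness.
\end{theorem}

\subsection{Committing to a string}

Both protocols use the following commitment, as in~\cite[Section~6.1]{sv26a}.

\begin{lemma}[Commitment]\label{lem:com}
Let $D(m)\in\F_2^k$ be a message whose encoding under $\Com$ is nearest to $m$,
with ties broken in a fixed way. For every constant $\eps>0$ there are
polynomial-time algorithms $\Prove$ and $\Ver$, the latter randomized and making
$O(1)$ non-adaptive queries to $(m,\pi)$, such that for every Boolean circuit $C$
on $k$ bits:
\begin{enumerate}
\item If $C(y)=1$, $m=\Com(y)$ and $\pi=\Prove(C,y)$, then $\Ver^{m,\pi}(C)$
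always accepts.
\item If $C(D(m))=0$, then for every $\pi$, $\Ver^{m,\pi}(C)$ accepts with
probability at most $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linear algebra we can efficiently build a circuit $C'$ that accepts exactly
the strings $\Com(y)$ with $C(y)=1$. Apply Theorem~\ref{thm:pcpp} to $C'$ with
$\beta=\gamma/3$. The first item is immediate. For the second, if $m$ were within
$\gamma/3$ of a satisfying input $\Com(y)$, then $D(m)=y$ and so $C(D(m))=1$.
\end{proof}

\subsection{The protocol}

Let $n,S,T,\varphi$ be as in Lemma~\ref{lem:twobasis}.

\begin{definition}[Honest prover and verifier for Theorem~\ref{thm:general}]
\hfill
\begin{mdframed}
\begin{enumerate}
\item The verifier prepares $n$ EPR pairs, keeps one half of each in a register
$\mathsf V$, and sends the other halves.
\item The prover teleports $\varphi$, leaving $X(u)Z(v)\ket\varphi$ in
$\mathsf V$ for strings $u,v$ that it knows. It sends $m=\Com(u,v)$, which the
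verifier keeps.
\item The verifier picks $\theta\in\{Z,X\}$ uniformly, measures $\mathsf V$ in
basis $\theta$ with outcome $w$, and sends $(\theta,w)$. Let $C(u,v)$ be the
predicate $[w+u\in S]$ if $\theta=Z$, and $[w+v\in T]$ if $\theta=X$.
\item The prover sends $\pi=\Prove(C,(u,v))$. The verifier accepts if and only if
$\Ver^{m,\pi}(C)$ does.
\end{enumerate}
\end{mdframed}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The resource bounds follow from Lemmas~\ref{lem:twobasis} and~\ref{lem:com}.

\medskip\noindent\textbf{Completeness:}
The string $w+u$ (if $\theta=Z$) or $w+v$ (if $\theta=X$) is distributed as a
measurement of $\varphi$ in basis $\theta$. So $C(u,v)=1$ with probability at
least $1-\delta$.

\medskip\noindent\textbf{Soundness:}
We may treat $m$ and $\pi$ as classical. Put $(u,v)=D(m)$. Let $\sigma$ be the
state of $\mathsf V$ after step~2, corrected by $Z(v)X(u)$ and averaged over $m$.
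It does not depend on $\theta$, and $\Pr[C(u,v)=1\mid\theta]=p_\theta(\sigma)$.
By Lemmas~\ref{lem:com} and~\ref{lem:twobasis}, the verifier accepts a NO
instance with probability at most
$\frac12(p_Z(\sigma)+p_X(\sigma))+\eps\le\frac12+\frac\delta2+\eps$.
\end{proof}

\section{The Measure-or-Flip Test}\label{sec:test}

Fix any sets $S,T\subseteq\F_2^n$. In this section the verifier reads the
prover's final answer in full. Let $\mathsf W$ be a register of $2^n$ qubits,
indexed by $\F_2^n$.

\subsection{The two strategies}

\begin{definition}[Measure-or-flip test, honest prover]\label{def:prover}
\hfill
\begin{mdframed}
\begin{enumerate}
\item The prover holds $\ket\varphi=\sum_z\alpha_z\ket z$ in a register
$\mathsf P$, and zeros in $\mathsf W$. For each $a$ and each $j$ with $a_j=1$, it
applies a CNOT from qubit $j$ of $\mathsf P$ to qubit $a$ of $\mathsf W$. This
gives
\[
\sum_z\alpha_z\ket z_{\mathsf P}\otimes\bigotimes_{a\in\F_2^n}\ket{a\cdot z}\;.
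\]
It sends $\mathsf W$.
\item On receiving $\mathsf W$ and a basis $\theta$, it undoes the CNOTs,
measures $\mathsf P$ in basis $\theta$, and answers with the outcome $y$.
\end{enumerate}
\end{mdframed}
\end{definition}

\begin{definition}[Measure-or-flip test, verifier]\label{def:verifier}
\hfill
\begin{mdframed}
\begin{enumerate}
\item The verifier receives $\mathsf W$ and picks $\theta\in\{Z,X\}$ and
$a\in\F_2^n$ uniformly.
\begin{itemize}
\item If $\theta=Z$, it measures qubit $a$ in the $Z$ basis, with outcome
$c\in\F_2$.
\item If $\theta=X$, it applies the gate $Z_a$ and sets $c=0$.
\end{itemize}
It returns $\mathsf W$ together with $\theta$, and keeps $(a,c)$ secret.
\item It receives $y\in\F_2^n$ and accepts if and only if $C_{\theta,a,c}(y)=1$,
where
\[
C_{Z,a,c}(y)=[\,y\in S\text{ and }a\cdot y=c\,]\;,\qquad
C_{X,a,c}(y)=[\,y+a\in T\,]\;.
\]
\end{enumerate}
\end{mdframed}
\end{definition}

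\subsection{General prover's actions}

After purification, an arbitrary prover is described by a unit vector $\ket\psi$
on $\mathsf W$ and a private register $\mathsf P$, together with two POVMs
$\{M^Z_y\}_y$ and $\{M^X_y\}_y$ on $\mathsf{WP}$. It sends $\mathsf W$, and when
$\mathsf W$ comes back with $\theta$, it answers with the outcome of $M^\theta$.
We make no assumption that $\mathsf W$ is close to a superposition of codewords.
Let $\omega_\theta$ be the acceptance probability conditioned on $\theta$.

\subsection{Main theorem}

\begin{theorem}[Measure-or-flip test]\label{thm:test}
\hfill
\begin{enumerate}
\item \textnormal{Completeness:} The honest prover has $\omega_Z=p_Z(\varphi)$
and $\omega_X=p_X(\varphi)$.
\item \textnormal{Soundness:} For every prover there is an $n$-qubit state
$\sigma$ with
\[
\omega_X=p_X(\sigma)\qquad\text{and}\qquad
\omega_Z\le\tfrac12+\tfrac12\sqrt{p_Z(\sigma)}\;.
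\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Completeness:}
If $\theta=Z$, the verifier measures $a\cdot z$ and the prover then measures $z$.
So $y$ occurs with probability $|\alpha_y|^2$, and $c=a\cdot y$ always. If
$\theta=X$, the gate $Z_a$ multiplies $\alpha_z$ by $(-1)^{a\cdot z}$. The prover
therefore measures $Z(a)\ket\varphi$, and $y+a$ is distributed as an $X$-basis
measurement of $\varphi$.

\medskip\noindent\textbf{Soundness:}
For $z\in\F_2^n$ let $F_z=\E_a(-1)^{a\cdot z}Z_a$, an operator on $\mathsf W$.
Introduce an $n$-qubit register $\mathsf V$ and the unit vector
\begin{equation}\label{eq:Psi}
\ket\Psi=2^{-n/2}\sum_a\ket{\widehat a}_{\mathsf V}\otimes Z_a\ket\psi
=\sum_z\ket z_{\mathsf V}\otimes F_z\ket\psi\;.
\end{equation}
Starting from $\ket\Psi$, measure $\mathsf{WP}$ with $M^X$, and on outcome $y$
apply $Z(y)$ to $\mathsf V$. Let $\sigma$ be the resulting state of $\mathsf V$,
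averaged over $y$.

Measuring $\sigma$ in the $X$ basis is the same as measuring $\mathsf V$ in that
basis at the outset and adding $y$ to the outcome. By the first expression
in~\eqref{eq:Psi}, that measurement gives a uniform $a$ and leaves $Z_a\ket\psi$
in $\mathsf{WP}$. So $(a,y)$ is distributed as in the test with $\theta=X$, and
\[
p_X(\sigma)=\Pr[y+a\in T]=\omega_X\;.
\]
Neither the measurement of $\mathsf{WP}$ nor the correction $Z(y)$ changes the
$Z$-basis distribution of $\mathsf V$. By the second expression
in~\eqref{eq:Psi},
\[
p_Z(\sigma)=\sum_{z\in S}\|F_z\ket\psi\|^2\;.
\]

It remains to bound $\omega_Z$. An answer $y\in S$ is accepted exactly when the
verifier's outcome was $a\cdot y$. Hence
\begin{align*}
\omega_Z
&=\E_a\sum_{y\in S}\bra\psi\frac{I+(-1)^{a\cdot y}Z_a}{2}\,M^Z_y\,
  \frac{I+(-1)^{a\cdot y}Z_a}{2}\ket\psi\\
&=\frac14\sum_{y\in S}\bra\psi M^Z_y\ket\psi
 +\frac14\E_a\sum_{y\in S}\bra\psi Z_aM^Z_yZ_a\ket\psi
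 +\frac12\sum_{y\in S}\mathrm{Re}\,\bra\psi M^Z_yF_y\ket\psi\\
&\le\frac14+\frac14+\frac12\Big(\sum_{y\in S}\|M^Z_y\ket\psi\|^2\Big)^{1/2}
  \Big(\sum_{y\in S}\|F_y\ket\psi\|^2\Big)^{1/2}\\
&\le\frac12+\frac12\sqrt{p_Z(\sigma)}\;,
\end{align*}
where we used the Cauchy--Schwarz inequality and
$\sum_y(M^Z_y)^2\le\sum_yM^Z_y=I$.
\end{proof}

\section{Strong Quantum IOPs with Three Messages}\label{sec:strong}

To obtain a strong quantum IOP, we replace the answer $y$ by a commitment to it.
The prover does not know which predicate will be tested, so it supplies a proof
for each.

\subsection{The protocol}

Let $n,S,T,\varphi$ be as in Lemma~\ref{lem:twobasis}, and use
Lemma~\ref{lem:com} with $\eps=1/100$.

\begin{definition}[Honest prover and verifier for Theorem~\ref{thm:strong}]
\label{def:strong}
\hfill
\begin{mdframed}
\begin{enumerate}
\item The prover sends $\mathsf W$ as in Definition~\ref{def:prover}.
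\item The verifier performs step~1 of Definition~\ref{def:verifier}. It obtains
$(\theta,a,c)$ and sends back $\mathsf W$ and $\theta$.
\item The prover obtains $y$ as in Definition~\ref{def:prover}. It sends
$m=\Com(y)$ and, for every $(a',c')\in\F_2^n\times\F_2$, the proof
$\pi_{a',c'}=\Prove(C_{\theta,a',c'},y)$. The proofs are padded to a common
length, and the zero string is used where the predicate is false.
\item The verifier accepts if and only if $\Ver^{m,\pi_{a,c}}(C_{\theta,a,c})$
does.
\end{enumerate}
\end{mdframed}
\end{definition}

\subsection{Main theorem}

\begin{theorem}\label{thm:strong}
$\QMA\subseteq\SQIOP(3,2^{\poly},O(1))$, with completeness $1-\delta$ and
soundness $4/5$. The verifier's private register is classical, and its only
quantum operations are $O(1)$ single-qubit $Z$ measurements and at most one $Z$
gate.
\end{theorem}

\begin{proof}
The verifier of Definition~\ref{def:strong} makes one query to the first message,
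returns that message whole with one classical bit, and makes $O(1)$ queries to
the last message. It runs in polynomial time, and the proof length is
$2^n\poly(|x|)$.

\medskip\noindent\textbf{Completeness:}
By Theorem~\ref{thm:test} and Lemma~\ref{lem:twobasis}, $C_{\theta,a,c}(y)=1$
with probability at least $1-\delta$. In that case the verifier accepts, by
Lemma~\ref{lem:com}.

\medskip\noindent\textbf{Soundness:}
Fix a NO instance and a prover. The last message is only read, so we may treat it
as classical. Answering $y=D(m)$ defines a prover for the measure-or-flip test.
Let $\sigma$ be the state given by Theorem~\ref{thm:test}, and put
$p=p_Z(\sigma)$. By Lemma~\ref{lem:twobasis}, $\omega_X=p_X(\sigma)\le1+\delta-p$.
Whenever $C_{\theta,a,c}(y)=0$, the verifier accepts with probability at most
$\eps$ over the fresh coins of $\Ver$. Therefore
\[
\Pr[\text{accept}]\le\frac{\omega_Z+\omega_X}{2}+\eps
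\le\frac34+\frac{\sqrt p-2p}{4}+\frac\delta2+\eps
\le\frac{25}{32}+\frac1{256}+\frac1{100}<\frac45\;,
\]
since $\sqrt p-2p\le\frac18$ and $\delta\le2^{-7}$.
\end{proof}

\subsection{The cost of the honest prover}

Given $\varphi$, the honest prover's quantum work consists of the CNOT circuit of
Definition~\ref{def:prover}, its inverse, and one layer of single-qubit
measurements. This is the encoding circuit used in~\cite{sv26a}. With unbounded
fan-out it has depth $O(\log n)$: copy $z$ once for each $a$, compute each parity
by a binary tree, and uncompute the workspace. The last message consists of
$\Com(y)$ and $2^{n+1}$ proofs, each computed separately from $y$ in classical
polynomial time.

In the strong protocol of~\cite[Section~8.2]{sv26a}, the verifier reads a
classical commitment again after a later message has arrived. Under the same
convention, that classical messages stay with the verifier, our table of proofs
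is unnecessary. Replace step~3 by three messages: the prover sends $m$, the
verifier reveals $(a,c)$, and the prover sends $\pi_{a,c}$ alone. The proof of
Theorem~\ref{thm:strong} applies unchanged, because $y=D(m)$ is fixed before
$(a,c)$ is revealed and item~2 of Lemma~\ref{lem:com} holds for every $\pi$. In
this five-message form, all communication other than $\mathsf W$ is classical and
of polynomial length. Given copies of a witness, the honest prover then runs in
polynomial time apart from the CNOT circuit and its inverse.

\begin{thebibliography}{BHNZ25}

\bibitem[AA15]{aa15} S.~Aaronson and A.~Ambainis. Forrelation: a problem that
optimally separates quantum from classical computing. In \emph{STOC}, 2015.

\bibitem[AAV13]{aav13} D.~Aharonov, I.~Arad, and T.~Vidick. The quantum PCP
conjecture. arXiv:1309.7495, 2013.

\bibitem[Aha03]{aha03} D.~Aharonov. A simple proof that Toffoli and Hadamard are
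quantum universal. arXiv:quant-ph/0301040, 2003.

\bibitem[BCS16]{bcs16} E.~Ben-Sasson, A.~Chiesa, and N.~Spooner. Interactive
oracle proofs. In \emph{TCC}, 2016.

\bibitem[BGH+06]{bgh06} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and
S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding.
\emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[BHNZ25]{bhnz25} J.~Bostanci, J.~Haferkamp, C.~Nirkhe, and M.~Zhandry.
Separating QMA from QCMA with a classical oracle. arXiv:2511.09551, 2025.

\bibitem[BL08]{bl08} J.~Biamonte and P.~Love. Realizable Hamiltonians for
universal adiabatic quantum computers. \emph{Phys. Rev. A}, 78:012352, 2008.

\bibitem[Bro18]{bro18} A.~Broadbent. How to verify a quantum computation.
\emph{Theory of Computing}, 14(11), 2018.

\bibitem[CH26]{ch26} A.~Chiesa and Z.~Hu. Succinct arguments for QMA in the
quantum random oracle model. arXiv:2609.37429, 2026.

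\bibitem[Din07]{din07} I.~Dinur. The PCP theorem by gap amplification.
\emph{J. ACM}, 54(3), 2007.

\bibitem[DR06]{dr06} I.~Dinur and O.~Reingold. Assignment testers: towards a
combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[GJ26]{gj26} W.~Gay and F.~Granha Jeronimo. Asymptotically good quantum
locally testable codes. arXiv:2609.20780, 2026.

\bibitem[Gri19]{gri19} A.~B. Grilo. A simple protocol for verifiable delegation
of quantum computation in one round. In \emph{ICALP}, 2019.

\bibitem[IV12]{iv12} T.~Ito and T.~Vidick. A multi-prover interactive proof for
NEXP sound against entangled provers. In \emph{FOCS}, 2012.

\bibitem[Jus72]{jus72} J.~Justesen. A class of constructive asymptotically good
algebraic codes. \emph{IEEE Trans. Inform. Theory}, 18(5), 1972.

\bibitem[KSV02]{ksv02} A.~Kitaev, A.~Shen, and M.~Vyalyi. \emph{Classical and
Quantum Computation}. AMS, 2002.

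\bibitem[Mah18]{mah18} U.~Mahadev. Classical verification of quantum
computations. In \emph{FOCS}, 2018.

\bibitem[MN25]{mn25} H.~Ma and A.~Natarajan. Two bases suffice for
$\mathrm{QMA}_1$-completeness. arXiv:2509.24390, 2025.

\bibitem[RRR16]{rrr16} O.~Reingold, G.~N. Rothblum, and R.~D. Rothblum.
Constant-round interactive proofs for delegating computation. In \emph{STOC},
2016.

\bibitem[Shi03]{shi03} Y.~Shi. Both Toffoli and controlled-NOT need little help
to do universal quantum computing. \emph{Quantum Inf. Comput.}, 3(1), 2003.

\bibitem[SP00]{sp00} P.~W. Shor and J.~Preskill. Simple proof of security of the
BB84 quantum key distribution protocol. \emph{Phys. Rev. Lett.}, 85:441, 2000.

\bibitem[SV26a]{sv26a} B.~Sun and T.~Vidick. Quantum interactive oracle proofs.
arXiv:2601.12874, 2026.

\bibitem[SV26b]{sv26b} B.~Sun and T.~Vidick. Probabilistically checking quantum
proofs, with interaction. arXiv:2606.09588, 2026.

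\bibitem[ZLC00]{zlc00} X.~Zhou, D.~W. Leung, and I.~L. Chuang. Methodology for
quantum logic gate construction. \emph{Phys. Rev. A}, 62:052316, 2000.

\end{thebibliography}

\end{document}
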